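\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Differentiating representations of Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we determine how much of G\aa rding's theorem on smooth vectors survives for Banach--Lie groups. Every continuous unitary representation of such a group has a dense space of vectors whose orbit maps are H\"older continuous, with an exponent given by the Rademacher type of the Lie algebra. If the group is modelled on a Hilbert space, or on any space of type $2$, the $C^1$-vectors are dense. These results are sharp. We also give necessary and sufficient conditions for a family of skew-adjoint operators, indexed by the Lie algebra, to come from a representation of the group.

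G\aa rding's construction \cite{GA} requires a Haar measure, and its conclusion fails in infinite dimension. Belti\c t\u a and Neeb \cite{BN} found a continuous representation of a Banach--Lie group without smooth vectors. Neeb \cite{NEE} found one without $C^1$-vectors, and asked under which circumstances differentiable vectors exist. Positive answers have been given for special groups or special representations: direct limits \cite{DA}, certain representations of diffeomorphism groups \cite{SH}, and positive energy representations \cite{ZE}. The same examples limit the integration theory. The criteria of Nelson \cite{NEL} and of Flato, Simon, Snellman and Sternheimer \cite{FSSS}, and Merigon's criteria for Banach--Lie algebras \cite{ME}, start from a domain invariant under the Lie algebra. They produce only smooth representations, so in the Banach setting they cannot be necessary conditions.

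For abelian groups our main theorem is classical in another language. A cyclic representation of a Banach space $V$ acts by multiplication with $e^{iTx}$, where $T:V\to L^0$ is continuous and linear. The theorems of Nikishin \cite{NI} and Maurey \cite{MA} say that if $V$ has type $p$, then $T$ factors through weak $L^p$, and through $L^2$ if $p=2$. We keep the minimax argument from their proofs. The joint spectral measure is no longer available, and we replace it by random walks on the group. The point is that these walks stay near the identity for a time which does not depend on the directions they use. The speed of random walks plays a similar role at large scales in \cite{NP}.

We apply this to projective representations. If the Lie algebra has type $p>1$, they always define central extensions of \emph{Lie} groups, so that Bargmann's lifting theorem \cite{BA} holds. This is known for smooth projective representations \cite{JN}. Finally, we show that continuous representations which satisfy the spectral condition of semiboundedness are smooth, which answers a question of Zellner \cite{ZE}.

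Section~\ref{S:2} contains the statements. The integrability criteria are proved in Section~\ref{S:3}, and Sections~\ref{S:4} and~\ref{S:5} deal with projective and semibounded representations. The estimate for random walks is obtained in Section~\ref{S:6} and used in Section~\ref{S:7} to prove the main theorem.

\section{Main results}\label{S:2}

Let $G$ be a Banach--Lie group with Lie algebra $\fg$, normed so that $\nm{[x,y]}\le\nm x\nm y$. We write $x*y$ for the Dynkin series. Representations act on a complex Hilbert space $\cH$, and their continuity refers to the strong operator topology.

The space $\fg$ has \emph{type} $p\in[1,2]$ if there is a constant $T$ such that
$$\Big(\E\Big\|\sum_j\varepsilon_jx_j\Big\|^p\Big)^{1/p}\le T\Big(\sum_j\nm{x_j}^p\Big)^{1/p}$$
for all finite families $(x_j)$, where the $\varepsilon_j$ are independent uniform signs. Every Banach space has type $1$, and every uniformly convex space has some type $p>1$. For $1\le r<\infty$, the Sobolev spaces $W^{k,r}$ and the Schatten classes $S_r$ have type $\min(r,2)$.

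A vector $v$ is a \emph{H\"older vector of exponent $b$} for a unitary representation $\pi$ if, for some constant $C$,
$$\nm{\pi(\exp x)v-v}\le C\nm x^b\qquad(x\in\fg).$$
These vectors form a $G$-invariant subspace. As in \cite{NEE}, $v$ is a \emph{$C^k$-vector} if the iterated directional derivatives of its orbit map up to order $k$ exist and are jointly continuous.

\begin{theo}\label{T}
Let $G$ be a Banach--Lie group whose Lie algebra has type $p\in[1,2]$. In every continuous unitary representation of $G$, the H\"older vectors of exponent $p/2$ are dense. If $p=2$, the $C^1$-vectors are dense.
\end{theo}

In particular the exponent $1/2$ is available for \emph{every} Banach--Lie group. The type passes to closed subspaces, and with this in mind the theorem is optimal for each model space.

\begin{pro}\label{P:sharp}
Let $E$ be an infinite dimensional Banach space and let $p$ be the supremum of its types. There are a closed subspace $V\subseteq E$ and a continuous unitary representation of $(V,+)$ on $L^2[0,1]$ which has no non-zero $C^2$-vector and no non-zero H\"older vector of exponent greater than $p/2$.
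\end{pro}

A particular group can of course do better. For instance, we do not determine the best exponent for groups modelled on infinite dimensional $C^*$-algebras, which only have type $1$.

We turn to integration. A \emph{family of generators} assigns to each $x\in\fg$ a skew-adjoint operator $A(x)$ on $\cH$, with $A(tx)=tA(x)$ for $t\in\R$. We put $U(x):=e^{A(x)}$. The family \emph{integrates} if $U(x)=\pi(\exp x)$ for a continuous unitary representation $\pi$ of $G$. Consider the following conditions, none of which involves a common domain.
\begin{enumerate}
\item[{\bf (B1)}] $U(x)U(y)U(-x)=U(e^{\ad x}y)$ for all $x,y\in\fg$.
\item[{\bf (B2)}] $\big(U(x/n)U(y/n)\big)^n\to U(x+y)$ strongly, for all $x,y\in\fg$.
\item[{\bf (B3)}] $U(x_1)\cdots U(x_n)\to1$ strongly as $\sum_j\nm{x_j}\to0$, uniformly in $n$.
\end{enumerate}

\begin{theo}\label{T:int}
Let $G$ be a simply connected Banach--Lie group. A family of generators integrates if and only if it satisfies {\bf (B1--3)}.
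\end{theo}

Theorem~\ref{T} allows us to replace {\bf (B2--3)} by ordinary linearity. For $1/2<s\le1$ put
$$\nm v_s:=\sup_{\nm x\le1}\nm{(1+|A(x)|)^sv}\in[0,\infty].$$
If $\nm v_s$ and $\nm w_s$ are finite, then $\alpha(x)(v,w):=\ps{A(x)v,w}$ is defined as an absolutely convergent spectral integral.
\begin{enumerate}
\item[{\bf (L)}] There are $s\in(1/2,1]$ and a dense subspace $\D$, invariant under all $U(x)$, such that $\nm v_s<\infty$ and $x\mapsto\alpha(x)(v,w)$ is linear for all $v,w\in\D$.
\end{enumerate}

\begin{cor}\label{C:lie}
Let $G$ be simply connected and let $\fg$ have type $p>1$. A family of generators integrates if and only if it satisfies {\bf (B1)} and {\bf (L)}. If $p=2$, one can take $s=1$.
\end{cor}

For $s=1$, condition {\bf (L)} says that $x\mapsto A(x)v$ is continuous and linear on an invariant core. Together with {\bf (B1)} these are the assumptions of \cite[Theorem 1]{ME} for the trivial decomposition of $\fg$, except that $A(x)$ need not map $\D$ into itself. Thus in type $2$ this single relaxation makes Merigon's criterion necessary as well as sufficient.

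A projective unitary representation $\bar\pi$ is \emph{continuous} if its orbit maps in the projective space of $\cH$ are. It defines a central extension of topological groups
$$G^\sharp:=\{(g,W)\in G\times\mathrm U(\cH):W\text{ represents }\bar\pi(g)\}\longrightarrow G.$$

\begin{cor}\label{C:proj}
Let $G$ be connected, let $\fg$ have type $p>1$, and let $\bar\pi$ be a continuous projective unitary representation of $G$. Then $G^\sharp$ is a Banach--Lie group with Lie algebra $\fg\oplus_\omega\R$, for a continuous $2$-cocycle $\omega$. If $G$ is simply connected and the continuous cohomology $H^2(\fg,\R)$ vanishes, then $\bar\pi$ lifts to a continuous unitary representation.
\end{cor}

The first assertion is false for $G=\ell^1$, as we show in Section~\ref{S:4}.

Our last result gives all derivatives under a spectral condition, with no assumption on the type. Zellner \cite{ZE} stated the problem and solved it under structural hypotheses on $\fg$. The proof applies beyond Banach--Lie groups, which are locally exponential; see \cite{ZE} for $R$-regularity.

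\begin{theo}\label{T:semi}
Let $G$ be a locally exponential Lie group or an $R$-regular Fr\'echet--Lie group. Let $\pi$ be a continuous unitary representation with generators $A(x)$. If the operators $-iA(x)$ are uniformly bounded below on a non-empty open subset of $\fg$, then the smooth vectors are dense.
\end{theo}

\section{Generators and forms}\label{S:3}

We first prove a local version of Theorem~\ref{T:int}. As in \cite{ME}, the commutation relation {\bf (B1)} reduces the problem to a formula for logarithmic derivatives. Here derivatives of operators are replaced by estimates for the lengths of words.

\begin{pro}\label{P:local}
Let $\fg$ be a Banach--Lie algebra. If a family of generators satisfies {\bf (B1--3)}, then $U$ is strongly continuous and $U(y*x)=U(y)U(x)$ for $x,y$ near $0$.
\end{pro}

\begin{proof}
Let $\B(r)$ be the strong closure in $\mathrm U(\cH)$ of the set of products $U(x_1)\cdots U(x_n)$ with $\sum\nm{x_j}\le r$. Then $\B(r)^{-1}=\B(r)$ and $\B(r)\B(r')\subseteq\B(r+r')$. By {\bf (B1)}, conjugation by an element of $\B(r')$ maps $\B(r)$ into $\B(e^{r'}r)$. Hence, if $S_j\in\B(r_j)T_j$ and $T_j\in\B(r_j')$, then
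\begin{equation}\label{E:rule}
S_1\cdots S_n\in\B\Big(e^{\sum r_j'}\sum r_j\Big)\,T_1\cdots T_n.
\end{equation}
Below, $C$ denotes constants which are uniform as long as the elements of $\fg$ involved stay in a fixed bounded set.

For $x,z\in\fg$ put $z_j:=e^{(j/n)\ad x}z$. By {\bf (B1)} and {\bf (B2)},
\begin{equation}\label{E:duh}
U(x+z)=\lim_{n\to\infty}U(z_0/n)\cdots U(z_{n-1}/n)\,U(x).
\end{equation}
In particular
\begin{equation}\label{E:lip}
U(x+z)\in\B(C\nm z)\,U(x),
\end{equation}
so $U$ is continuous by {\bf (B3)}. Since $\nm{z_j-z}\le C\nm x\nm z$, \eqref{E:lip} gives $U(z_j/n)\in\B(C\nm x\nm z/n)U(z/n)$. Inserting this in \eqref{E:duh} and using \eqref{E:rule}, we get
$$U(x+z)\in\B(C\nm x\nm z)\,U(z)U(x).$$
By induction on $n$ it follows that, for $\sum\nm{y_j}\le\rho$ with $\rho$ bounded,
$$U(y_1)\cdots U(y_n)\in\B(C\rho^2)\,U(y_1+\dots+y_n).$$
Apply this to the product in \eqref{E:duh}. The sums $\frac1n\sum z_j$ converge to $\Psi(x)z:=\int_0^1e^{\sigma\ad x}z\,d\sigma$, so with \eqref{E:lip} we obtain
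\begin{equation}\label{E:second}
U(x+z)\in\B(C\nm z^2)\,U(\Psi(x)z)\,U(x).
\end{equation}

Now let $x,y$ be small and $x(t):=(ty)*x$. The right logarithmic derivative of this path is $\Psi(x(t))x'(t)=y$ (see \cite[Section 4]{ME}). Thus $z:=x(t+h)-x(t)$ satisfies $\Psi(x(t))z=hy+O(h^2)$. By \eqref{E:second} and \eqref{E:lip},
$$U(x(t+h))\in\B(Ch^2)\,U(hy)\,U(x(t)).$$
Iterating with $h=1/n$ yields $U(y*x)\in\B(C/n)U(y)U(x)$ for all $n$. By {\bf (B3)}, the sets $\B(C/n)$ intersect in $\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:int}]
A continuous local homomorphism on a simply connected group extends to the group, so the conditions are sufficient. Conversely, {\bf (B1)} and {\bf (B2)} hold for the exponential function of $G$. If $r$ is small and $\sum\nm{x_j}\le r$, then $\exp x_1\cdots\exp x_n=\exp x$ with $\nm x\le2r$, which gives {\bf (B3)}.
\end{proof}

Next consider an arbitrary family of generators, and vectors $v,w$ with $\nm v_s$ and $\nm w_s$ finite. The spectral theorem and the bounds $|e^{i\lambda}-1|\le\min(|\lambda|,2|\lambda|^s)$ and $|e^{i\lambda}-1-i\lambda|\le2|\lambda|^{2s}$ give
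\begin{gather}
\nm{U(x)v-v}\le2\nm x^s\nm v_s,\label{E:a}\\
\max\big(|\alpha(x)(v,w)|,\,|\ps{U(x)v-v,w}|\big)\le\nm x\,\nm v_s\nm w_s,\label{E:b}\\
|\ps{U(x)U(y)v-v,w}-\alpha(x)(v,w)-\alpha(y)(v,w)|
\le C(\nm x+\nm y)^{2s}\nm v_s\nm w_s.\label{E:c}
\end{gather}
For \eqref{E:c}, expand $U(x)U(y)-1$ and apply \eqref{E:a} twice to the term $(U(x)-1)(U(y)-1)$.

\begin{lem}\label{L:forms}
For every Banach--Lie algebra, {\bf (B1)} and {\bf (L)} imply {\bf (B2)} and {\bf (B3)}.
\end{lem}

\begin{proof}
By {\bf (B1)}, $\nm{U(x)v}_s\le e^{\nm x}\nm v_s$. Let $v,w\in\D$. If $W=U(x_1)\cdots U(x_n)$ and $\sum\nm{x_j}\le r$, a telescoping sum and \eqref{E:b} give $|\ps{Wv-v,v}|\le re^r\nm v_s^2$. This proves {\bf (B3)}.

Put $S:=U(x/n)U(y/n)$ and $S':=U((x+y)/n)$. By \eqref{E:c} and linearity,
$$|\ps{(S-S')v,w}|\le Cn^{-2s}\nm v_s\nm w_s.$$
Telescoping again, $\ps{S^nv-U(x+y)v,w}=O(n^{1-2s})$, which tends to $0$. Weak convergence of unitaries to a unitary is strong, so {\bf (B2)} holds.
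\end{proof}

\begin{lem}\label{L:add}
Assume that $U(x)U(y)=c(x,y)U(x*y)$ for small $x,y$, with scalars $c(x,y)$. Assume also that either $c=1$, or there is a unit vector $\Omega$ with $\nm\Omega_s<\infty$ and $\alpha(x)(\Omega,\Omega)=0$ for all $x$. Then $x\mapsto\alpha(x)(v,w)$ is linear whenever $\nm v_s$ and $\nm w_s$ are finite.
\end{lem}

\begin{proof}
For small $t>0$ we have $U(tx)U(ty)=c_tU(t(x+y))U(z_t)$, with $|c_t|=1$ and $z_t=O(t^2)$. By \eqref{E:b} and \eqref{E:c},
$$\ps{v,w}+t\alpha(x)(v,w)+t\alpha(y)(v,w)=c_t\big(\ps{v,w}+t\alpha(x+y)(v,w)\big)+O(t^{2s}).$$
In the first case $c_t=1$. In the second, taking $v=w=\Omega$ gives $c_t=1+O(t^{2s})$. Since $2s>1$, additivity follows.
\end{proof}

We shall use a standard fact about a real random variable $\lambda$:
\begin{equation}\label{E:tail}
1-\E\cos t\lambda\le C|t|^p\ \text{ for all }t\quad\Longrightarrow\quad\E|\lambda|^{2s}\le C'.
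\end{equation}
It holds for $2s<p$, and also for $2s=p=2$, with $C'$ depending only on $C,p,s$. The first case follows from the truncation inequality, which gives $\Prob(|\lambda|>\Lambda)=O(\Lambda^{-p})$, and the second from Fatou's lemma.

\begin{proof}[Proof of Corollary~\ref{C:lie}, assuming Theorem~\ref{T}]
Sufficiency follows from Lemma~\ref{L:forms} and Theorem~\ref{T:int}. Conversely, let the family integrate. Choose $s$ with $1<2s<p$, or $s=1$ if $p=2$. The space $\D:=\{v:\nm v_s<\infty\}$ is invariant by {\bf (B1)}. By \eqref{E:tail} it contains the H\"older vectors of exponent $p/2$, so it is dense. Lemma~\ref{L:add} gives linearity.
\end{proof}

\section{Projective representations}\label{S:4}

\begin{proof}[Proof of Corollary~\ref{C:proj}, assuming Theorem~\ref{T}]
Write $\tilde g$ for any unitary representing $\bar\pi(g)$. Call a unit vector $\Omega$ \emph{regular}, with constant $C$, if
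$$1-|\ps{\tilde g\Omega,\Omega}|^2\le C\nm x^p\qquad(g=\exp x,\ x\in\fg).$$
Conjugation by $\tilde g$ is a continuous unitary representation of $G$ on the Hilbert--Schmidt operators. By Theorem~\ref{T}, each rank one projection is approximated by self-adjoint operators $S$ which are H\"older vectors of exponent $p/2$. For a close approximation, the Riesz projection of $S$ for the circle $|z-1|=1/2$ has rank one, is close to the given projection, and is again a H\"older vector of this exponent. Therefore the regular vectors are dense in the unit sphere.

Each projective one-parameter group $\bar\pi(\exp tx)$ lifts to a unitary group $e^{tA(x)}$, where $A(x)$ is unique up to an imaginary scalar \cite{BA}. Fix $s$ with $1<2s<p$. Let $\Omega$ be regular, let $\nm x=1$, and let $\lambda,\lambda'$ be independent variables with the spectral distribution of $-iA(x)$ in $\Omega$. Then $1-\E\cos t(\lambda-\lambda')\le C|t|^p$. By \eqref{E:tail} and Jensen's inequality, $\lambda$ is integrable and
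\begin{equation}\label{E:centred}
\E|\lambda-\E\lambda|^{2s}\le C'.
\end{equation}
We fix one regular vector $\Omega$ and normalise each $A(x)$ to have mean zero in $\Omega$. This is a family of generators, and $\nm\Omega_s<\infty$.

Let $\Omega'$ be regular and not orthogonal to $\Omega$, and let $m(x)$ be the mean of $-iA(x)$ in $\Omega'$. By \eqref{E:centred} for both vectors,
$$\ps{\Omega',\Omega}=\ps{U(x)\Omega',U(x)\Omega}=e^{im(x)}\ps{\Omega',\Omega}+O(\nm x^s).$$
So $|e^{im(x)}-1|<1$ on a ball around $0$, and since $m$ is homogeneous, it is bounded on that ball. Hence $\nm{\Omega'}_s$ is finite, with a bound depending only on the two regularity constants and a lower bound for $|\ps{\Omega',\Omega}|$. In particular $\D:=\{v:\nm v_s<\infty\}$ is dense. By Lemma~\ref{L:add}, $\alpha(x)$ is linear in $x$ on $\D$.

Define real numbers $\theta(g)(y)$ by
$$\tilde gA(y)\tilde g^{-1}=A(\Ad(g)y)+i\theta(g)(y).$$
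They satisfy $\theta(gh)(y)=\theta(h)(y)+\theta(g)(\Ad(h)y)$. For $g$ near $1$, the vectors $\Omega_g:=\tilde g^{-1}\Omega$ are regular with a common constant, and for a suitable choice of phases $\Omega_g\to\Omega$ as $g\to1$. Thus $\nm{\Omega_g}_s$ is bounded near $1$, and $i\theta(g)(y)=\alpha(y)(\Omega_g,\Omega_g)$. With $\kappa:=(1-s)/s<1$, H\"older's inequality gives
$$|\alpha(y)(v,w)|\le\nm y\,\nm v_s\nm w_s^\kappa\nm w^{1-\kappa}.$$
It follows that $\theta(g)\in\fg^*$ for $g$ near $1$, and that $\theta(g)\to0$ in norm as $g\to1$. As $G$ is connected, $\theta(g)\in\fg^*$ for all $g$. Consequently each $\tilde g$ preserves $\D$, and
$$\rho(g)(y,\tau):=\big(\Ad(g)y,\ \tau+\theta(g)(y)\big)$$
defines a norm continuous homomorphism $G\to\mathrm{GL}(\fg\oplus\R)$.

A continuous homomorphism of Banach--Lie groups is analytic. Its derivative here has the form $d\rho(x)(y,\tau)=([x,y],\omega(x,y))$ with $\omega$ continuous and bilinear. Since $\theta(\exp tx)(x)=0$, the form $\omega$ is alternating, and it is a cocycle because $d\rho$ is a homomorphism. In $\hat\fg:=\fg\oplus_\omega\R$ we have $e^{\ad(x,\tau)}=\rho(\exp x)$. So the family $A(x)+i\tau$, indexed by $\hat\fg$, satisfies {\bf (B1)} and {\bf (L)}.

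By Lemma~\ref{L:forms} and Proposition~\ref{P:local}, the map $(x,\tau)\mapsto(\exp x,e^{i\tau}U(x))$ is a continuous local homomorphism from the local group of $\hat\fg$ to $G^\sharp$. Since $U$ is continuous, it is a homeomorphism between neighbourhoods of the identities. Thus $G^\sharp$ is a Banach--Lie group with Lie algebra $\hat\fg$. If $\omega(x,y)=\beta([x,y])$ with $\beta\in\fg^*$, then $A(x)+i\beta(x)$ satisfies {\bf (B1)} and {\bf (L)} on $\fg$. For simply connected $G$ this family integrates to a lift of $\bar\pi$.
\end{proof}

The hypothesis $p>1$ cannot be dropped. The following example is modelled on Ribe's non-split extension of $\ell^1$ \cite{RI}; Kalton \cite{KA} showed that no such extension exists in type $p>1$.

Let $Z_1,Z_2,\dots$ be independent with $\Prob(Z_j>z)=1/z$ for $z\ge1$. For finitely supported $x\in\ell^1$, let $U_0(x)$ be multiplication by $e^{i\sum x_jZ_j}$ on $L^2$. Since $|\E e^{itZ_1}|^2\ge1-C|t|$, we have $|\ps{U_0(x)1,1}|^2\ge1-C\nm x$. So $U_0$ extends to a continuous projective representation of $\ell^1$ whose extension $G^\sharp$ is abelian. If $G^\sharp$ were a Banach--Lie group, there would be a continuous lift $U$. On finitely supported vectors $U(x)=e^{-i\sum c_jx_j}U_0(x)$, and continuity at $0$ forces $(c_j)$ to be bounded. Now take $x=\frac{\pi}{n\log n}(e_1+\dots+e_n)$. Then $x\to0$, while $\sum x_jZ_j\to\pi$ in probability by the weak law of large numbers. Hence $U(x)\to-1$, a contradiction.

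\section{Semibounded representations}\label{S:5}

We use three known results.

(a) The groups in Theorem~\ref{T:semi} satisfy Trotter's formula
$$\exp(x+y)=\lim_n\big(\exp(x/n)\exp(y/n)\big)^n.$$
Moreover, a vector $v$ is smooth if all the maps $(x_1,\dots,x_k)\mapsto A(x_1)\cdots A(x_k)v$ are defined, multilinear and continuous. See \cite[Lemma 3.4]{NEE} and \cite[Proposition 2.3, Remark 2.5]{ZE}.

(b) For self-adjoint $H_1,H_2\ge0$ and $t>0$, the products $(e^{-tH_1/n}e^{-tH_2/n})^n$ converge strongly to $e^{-tH}P$. Here $P$ projects onto the closure of the intersection of the form domains, and $H$ is the form sum on that subspace (Kato \cite{KT}).

(c) Let $N\ge1$ be self-adjoint and let $S$ be symmetric on a core of $N$. If $\nm{Sv}\le C\nm{Nv}$ and $|\ps{Sv,Nv}-\ps{Nv,Sv}|\le C\ps{Nv,v}$ on this core, then $S$ is essentially self-adjoint \cite[Theorem X.37]{RS}.

The second half of the following proof follows the commutator method of \cite{NSZ,ZE}. The new step is that additivity of the forms is obtained from (b), before any smooth vector is known.

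\begin{proof}[Proof of Theorem~\ref{T:semi}]
Put $H(x):=-iA(x)$. Replace $G$ by $G\times\R$, with $\R$ acting by $e^{it}$. We may then assume that $H(x_0+x)\ge1$ whenever $q(x)<2$, for some $x_0$ and some continuous seminorm $q$. Let $W$ be the open convex cone generated by these elements $x_0+x$.

For $a,b\in W$ and $v,w\in\cH$, the functions
$$z\mapsto\ps{(e^{izH(a)/n}e^{izH(b)/n})^nv,w}$$
are uniformly bounded and continuous on the closed upper half-plane, and holomorphic inside. By (a) they converge on $\R$ to $\ps{e^{izH(a+b)}v,w}$. By the Poisson formula the same holds at $z=it$ for $t>0$. Since $e^{-tH(a+b)}$ is injective, (b) shows that $H(a+b)$ is the form sum of $H(a)$ and $H(b)$.

As $a-\varepsilon b\in W$ for small $\varepsilon$, the form domain of $H(a)$ is contained in that of $H(b)$. So all these form domains equal that of $N:=H(x_0)$, and the forms depend additively on $a\in W$. They extend to a linear family of forms $h(x)$, $x\in\fg$. From $h(x_0\pm x)\ge0$ for $q(x)\le1$ we get bounded self-adjoint operators $T(x)$ with
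$$h(x)(v,w)=\ps{T(x)N^{1/2}v,N^{1/2}w},\qquad\nm{T(x)}\le q(x).$$
The identity $e^{itN}T(x)e^{-itN}=T(\Ad(\exp tx_0)x)$ holds for $x$ near $x_0$, hence for all $x$. Its right hand side is differentiable in norm. Therefore $T(x)$ preserves the domain of $N$, and $i[N,T(x)]=T([x_0,x])$. By induction, $T(x)$ is bounded on the domain of each $N^k$, with norm dominated by a continuous seminorm of $x$. By interpolation it is also bounded on the domain of $N^{1/2}$.

Let $\D$ be the Fr\'echet space of smooth vectors of $N$, and put $S(x):=N^{1/2}T(x)N^{1/2}$ on $\D$. The map $(x,v)\mapsto S(x)v$ from $\fg\times\D$ to $\D$ is bilinear and continuous. We have $\nm{S(x)v}\le C\nm{Nv}$ and $i[N,S(x)]=S([x_0,x])$, so $S(x)$ is essentially self-adjoint by (c). For $a\in W$, the operator $H(a)$ extends $S(a)$.

Finally write $x=a-b$ with $a,b\in W$. Trotter's theorem for essentially self-adjoint sums \cite[Theorem VIII.31]{RS} shows that $(e^{itH(a)/n}e^{-itH(b)/n})^n$ converges to $e^{it\overline{S(x)}}$. By (a) it also converges to $\pi(\exp tx)$. So $H(x)$ extends $S(x)$ for all $x$, and by (a) the dense space $\D$ consists of smooth vectors.
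\end{proof}

\section{Random walks}\label{S:6}

Assume that $\fg$ has type $p$ with constant $T$. Choose $r,c>0$ such that, for $\nm x,\nm y\le r$, the Dynkin series converges and $\nm{x*y-x-y}\le c\nm x\nm y$.

All random variables in this section take finitely many values, and we write $|\xi|_p:=(\E\nm\xi^p)^{1/p}$. For independent symmetric $\fg$-valued variables $\xi_1,\dots,\xi_n$, the type inequality and L\'evy's maximal inequality \cite[Proposition 2.3]{LT} give
\begin{equation}\label{E:levy}
\Big|\max_I\Big\|\sum_{i\in I}\xi_i\Big\|\,\Big|_p\le4T\Big(\sum_i|\xi_i|_p^p\Big)^{1/p},
\end{equation}
where $I$ runs over the intervals of $\{1,\dots,n\}$. The next proposition transfers this estimate to the group.

\begin{pro}\label{P:walk}
Let $n=2^m$ and let $\xi_1,\dots,\xi_n$ be independent, identically distributed and symmetric. Assume that $\sigma:=n^{1/p}|\xi_1|_p$ satisfies $192cT^2\sigma\le1$. Then for $0<\varepsilon\le r$, with probability at least $1-(8T\sigma/\varepsilon)^p$,
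$$\exp\xi_1\cdots\exp\xi_n\in\exp\{x:\nm x\le\varepsilon\}.$$
\end{pro}

\begin{proof}
Define $x\circ y:=x*y$ if $\nm x,\nm y\le r$, and $x\circ y:=x+y$ otherwise. Then for \emph{all} $x,y\in\fg$,
\begin{equation}\label{E:circ}
\nm{x\circ y-x-y}\le c\nm x\nm y,\qquad(-y)\circ(-x)=-(x\circ y).
\end{equation}
Put $X_{\{i\}}:=\xi_i$. For a dyadic interval $I\subseteq\{1,\dots,n\}$ with left half $I'$ and right half $I''$, put
$$X_I:=X_{I'}\circ X_{I''},\qquad R_I:=X_I-X_{I'}-X_{I''}.$$
Suppose that $X_{I'}$ is symmetric. Then $(X_{I'},X_{I''})$ has the same law as $(-X_{I''},-X_{I'})$, and \eqref{E:circ} shows that $X_I$ and $R_I$ are symmetric. By induction this holds for all $I$. Independence and \eqref{E:circ} also give $|R_I|_p\le c|X_{I'}|_p^2$.

Let $\sigma_l:=2^{l/p}|\xi_1|_p$. Let $M_l$ be the $L^p$-norm of $\max\nm{X_I}$, where $I$ runs over the dyadic subintervals of $\{1,\dots,2^l\}$. We have
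$$X_I=\sum_{i\in I}\xi_i+\sum_{k\ge1}\ \sum_{J\subseteq I,\ |J|=2^k}R_J,$$
with $J$ dyadic. For fixed $k$ the variables $R_J$ are independent and symmetric. Applying \eqref{E:levy} to each level, we obtain
$$M_l\le4T\Big(\sigma_l+c\sum_{k=1}^l2^{(l-k)/p}M_{k-1}^2\Big).$$
We claim that $M_l\le8T\sigma_l$ for $l\le m$. This is clear for $l=0$. Assume it for smaller indices. Since $2^{(l-k)/p}\sigma_{k-1}\le\sigma_l$ and $\sum_{k<m}\sigma_k\le3\sigma$,
$$c\sum_{k=1}^l2^{(l-k)/p}M_{k-1}^2\le64cT^2\sigma_l\sum_{k<l}\sigma_k\le192cT^2\sigma\,\sigma_l\le\sigma_l.$$
This proves the claim, and in particular $M_m\le8T\sigma$.

By Markov's inequality, with the stated probability $\nm{X_I}\le\varepsilon$ for all dyadic $I$. On this event every product $\circ$ which occurs is a product $*$, so that $\exp\xi_1\cdots\exp\xi_n=\exp X_{\{1,\dots,n\}}$.
\end{proof}

\section{Proof of the main theorem}\label{S:7}

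Let $\pi$ be a continuous unitary representation of $G$, with generators $A(x)$ and $U(x)=\pi(\exp x)$. Fix a unit vector $v$ and $\eta>0$. Choose $\varepsilon\le r$ such that $\nm{U(x)v-v}\le\eta$ for $\nm x\le\varepsilon$. Then choose $\sigma>0$ with $192cT^2\sigma\le1$ and $(8T\sigma/\varepsilon)^p\le\eta$, and put $\delta:=\sigma^p$. Define
$$K:=\{w\in\cH:\nm{w-v}\le3\eta\},\qquad f_x(w):=\frac{\nm{U(x)w-w}^2}{\nm x^p}\quad(x\ne0).$$
We shall find $w\in K$ with $f_x(w)\le1/\delta$ for all $x\neq0$.

We first prove this on average. Let $x_1,\dots,x_k\in\fg$ be non-zero, and let $\mu_j\ge0$ with $\sum\mu_j=1$. The bounded positive operator
$$L:=\sum_j\frac{\mu_j}{\nm{x_j}^p}\Big(1-\frac{U(x_j)+U(-x_j)}2\Big)$$
satisfies $2\ps{Lw,w}=\sum_j\mu_jf_{x_j}(w)$. For large $n=2^m$, let $\xi$ take each of the values $x_j$ and $-x_j$ with probability $\delta\mu_j/(2n\nm{x_j}^p)$, and the value $0$ otherwise. Then $\xi$ is symmetric, and
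$$n\,\E\nm\xi^p=\delta,\qquad\E\,U(\xi)=1-\delta L/n.$$
Apply Proposition~\ref{P:walk} to $n$ independent copies of $\xi$. Outside an event of probability at most $\eta$, the product $U(\xi_1)\cdots U(\xi_n)$ moves $v$ by at most $\eta$. Taking expectations gives
$$\nm{(1-\delta L/n)^nv-v}\le3\eta.$$
Letting $n\to\infty$, we find that $w:=e^{-\delta L}v$ lies in $K$. By the spectral theorem,
\begin{equation}\label{E:avg}
\sum_j\mu_jf_{x_j}(w)=2\ps{Le^{-2\delta L}v,v}\le\sup_{\lambda\ge0}2\lambda e^{-2\delta\lambda}\le1/\delta.
\end{equation}

The number $\delta$ depends neither on the $x_j$ nor on the $\mu_j$, so the average can be removed. The set $K$ is convex and weakly compact, and each $f_x$ is convex and weakly lower semicontinuous. For given $x_1,\dots,x_k$, the set
$$\{a\in\R^k:\text{there is }w\in K\text{ with }f_{x_j}(w)\le a_j\text{ for all }j\}$$
is therefore closed and convex, and it is stable under adding non-negative vectors. If it did not contain $(1/\delta,\dots,1/\delta)$, a separating functional would provide weights $\mu_j$ contradicting \eqref{E:avg}. So the weakly closed sets $\{w\in K:f_x(w)\le1/\delta\}$ have the finite intersection property. A common point $w$ satisfies
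$$\nm{w-v}\le3\eta,\qquad\nm{\pi(\exp x)w-w}\le\delta^{-1/2}\nm x^{p/2}\quad(x\in\fg).$$
As $\eta$ was arbitrary, the H\"older vectors of exponent $p/2$ are dense.

Now let $p=2$. By the spectral theorem and Fatou's lemma, $w$ lies in the domain of each $A(x)$, and $\nm{A(x)w}\le\delta^{-1/2}\nm x$. The vectors of this kind are dense, so Lemma~\ref{L:add} with $s=1$ shows that $x\mapsto A(x)w$ is linear, hence continuous. For a Banach--Lie group this implies that $w$ is a $C^1$-vector \cite[Lemma 3.3]{NEE}. Theorem~\ref{T} is proved.

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
We adapt the examples of \cite{BN,NEE}. By the Maurey--Pisier theorem \cite{MP}, every closed subspace of finite codimension in $E$ contains, for each $n$, a subspace $2$-isomorphic to $\ell^p_n$. Put $n_k:=2^{k^2}$. Mazur's construction of basic sequences gives subspaces $F_k$, $2$-isomorphic to $\ell^p_{n_k}$, which form a Schauder decomposition of their closed span $V$. The coordinate projections $P_k:V\to F_k$ are uniformly bounded.

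Let $T_k$ be an isomorphism from $F_k$ onto the real step functions in $L^p[0,1]$ on $n_k$ equal intervals, with $\nm{T_k}\le1$ and $\nm{T_k^{-1}}\le2$. Then $\Theta:=\sum_k2^{-k}T_kP_k$ is a bounded operator from $V$ to $L^p[0,1]$. Multiplication by $e^{i\Theta x}$ is a continuous unitary representation $\pi$ of $V$ on $L^2[0,1]$.

Let $v$ be a unit vector. For each $k$, one of the $n_k$ intervals, say $I$, satisfies $\int_I|v|^2\ge1/n_k$. There is $x_k\in F_k$ with $\Theta x_k=1_I$ and $\nm{x_k}\le2^{k+1}n_k^{-1/p}$. Then
$$\nm{\pi(x_k)v-v}\ge|e^i-1|\,n_k^{-1/2},\qquad\nm{(\Theta x_k)^2v}\ge n_k^{-1/2}.$$
For $b>p/2$ we have $\nm{x_k}^b=o(n_k^{-1/2})$. So the first inequality shows that $v$ is not a H\"older vector of exponent $b$. A $C^2$-vector would satisfy $\nm{(\Theta x)^2v}\le C\nm x^2$, which the second inequality excludes because $2>p/2$.
\end{proof}

\end{document}
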